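\documentclass[10pt,aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\HeunG}{HeunG}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Exact Solution of the Linearized Einstein Equations in the Schwarzschild Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Klein-Gordon equation in the Schwarzschild star was recently solved in terms of the general Heun function. We extend this solvability from a probe field to the coupled oscillations of the spacetime and the incompressible fluid. For every multipole $\ell\ge2$, nonzero frequency and compactness below the Buchdahl bound, we solve the fourth-order polar system exactly by Heun functions and quadratures. The solution comes from an integral transformation, with a Legendre kernel, between the axial and polar equations. Matching to the exterior gives an exact quantization condition, which yields the Kelvin mode at low compactness. In the Buchdahl limit, we prove that the low-lying polar and axial quasinormal frequencies merge into one explicit, equally spaced tower, and we bound their splitting.
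\end{abstract}

\maketitle

\section{Introduction}

Schwarzschild's uniform-density star \cite{Schw} is a standard testing ground for relativistic stellar oscillations. Its axial perturbations obey a single wave equation \cite{TC,CF}. Its polar perturbations couple the metric to the fluid and form a system of fourth order \cite{LD,IP}. Both spectra have been computed numerically \cite{CF,KAK,AKK}, and the axial one also by optical and WKB methods \cite{Abr,VK}. Kojima, Andersson and Kokkotas found numerically that the two spectra approach each other near the Buchdahl limit \cite{Buch}, and they record that Chandrasekhar expected this \cite{KAK}.

The closest exact results concern single second-order equations. Petroff \cite{Pet} solved the frame-dragging equation with the general Heun function, and Horbatsch and Burgess \cite{HB} did the same for a static scalar. Dulinayan and Grosvenor \cite{DG} then solved the time-dependent Klein-Gordon equation for any mass and curvature coupling. They worked in the probe limit and left the matching to the exterior open. Following Ref.~\cite{FGG}, Mehta \cite{Mehta} treated the massless scalar monopole near the Buchdahl limit by matched asymptotic expansions, and found a P\"oschl-Teller tower of modes. To our knowledge, the time-dependent polar system has not been solved.

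In this paper we solve it. The axial equation is a special case of the equation of Ref.~\cite{DG}, and we show that its Heun solutions also generate the polar solutions (Theorem 1). We then match to the exterior (Theorem 2) and prove that the two spectra merge in the Buchdahl limit (Theorem 3).

The solution rests on the conformal flatness of the interior. The full perturbation is encoded in one transverse-traceless tensor on a 3-sphere. A Darboux transformation then turns its polar and axial parts into the same third-order ordinary differential equation.

\section{Gravitational perturbations of the Schwarzschild star}

We set $G=1$, take the speed of light to be 1, and choose the unit of length so that the density is $8\pi\rho=3$. With $\kappa=2M/R_\star<8/9$, the interior is
\begin{equation}
ds^2=-N^2dt^2+d\chi^2+s^2d\Omega^2,\qquad N=A-c,\qquad A=3\sqrt{1-\kappa},
\end{equation}
where $s=\sin\chi$ and $c=\cos\chi$. The pressure is given by $8\pi(\rho+p)=2A/N$. At the surface $\chi=\chi_\star$ we have $s=R_\star=\sqrt\kappa$ and $N=2c$. The time at infinity is $2t$, so a mode $\mathrm e^{-i\omega t}$ has physical frequency $\omega_\infty=\omega/2$. We write
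\begin{equation}
\epsilon=\sqrt{A^2-1}=\sqrt{8-9\kappa},\quad N_0=A-1,\quad u=\tan\tfrac\chi2,\quad \lambda=\ell(\ell+1),\quad b=\lambda-2 .
\end{equation}
A prime or $\partial$ denotes $d/d\chi$. Throughout, $\ell\geq2$ and $\omega\neq0$. As in Refs.~\cite{KAK,AKK}, the fluid is incompressible, $\delta\rho=0$.

Let $\gamma_{ij}$ and $D_i$ be the metric and connection of the unit 3-sphere. On transverse-traceless (TT) tensors define
\begin{equation}\label{CL}
(CT)_{ij}=\varepsilon_i{}^{kl}D_kT_{lj},\qquad (LT)_{ij}=N(CT)_{ij}+2\,\varepsilon^{kl}{}_{(i}T_{j)l}D_kN .
\end{equation}
In App.~\ref{appA} we show that every perturbation can be written in the comoving form
\begin{equation}\label{gauge}
ds^2=-(N+\delta N)^2dt^2+(\gamma_{ij}+2N\zeta_{ij})dx^idx^j,\qquad \delta p=-(\rho+p)\frac{\delta N}{N},
\end{equation}
with $\zeta$ a TT tensor. The linearized Einstein-Euler equations then determine $\delta N$ and are equivalent to
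\begin{equation}\label{master}
L(LC-A)\zeta=\omega^2C\zeta .
\end{equation}

A polar TT tensor is fixed by $\zeta_{\chi\chi}=\lambda\psi Y/s^3$, where $Y$ is a spherical harmonic. An axial one is fixed by $\zeta_{\chi I}=\phi S_I/s$, where $S_I$ is the axial vector harmonic. In terms of
\begin{equation}
\Lambda=-\partial^2+\frac{\lambda}{s^2},\qquad \cM=-\partial N\partial+\frac{\lambda N}{s^2}=N\Lambda-s\partial,
\end{equation}
Eq.~\eqref{master} becomes
\begin{align}
\text{axial:}\quad \cH\phi&\equiv\bigl[N(\cM-A)-\omega^2\bigr]\phi=0,\label{ax}\\
\text{polar:}\quad \cP\psi&\equiv\bigl[\cM(N\Lambda-A)-\omega^2\Lambda\bigr]\psi=0.\label{pol}
\end{align}
Equation \eqref{ax} is the known axial equation \cite{CF}, with potential $N^2[\lambda/s^2-4\pi(\rho+p)]$. Equation \eqref{pol} can be written as a pair,
\begin{equation}\label{pair}
N\Lambda\psi=e+A\psi,\qquad N\cM e=\omega^2(e+A\psi),
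\end{equation}
where $e$ is the amplitude of the electric Weyl tensor. Its exponents at the center are $\ell+3$, $\ell+1$, $2-\ell$ and $-\ell$. The regular solutions are those of the form $\chi^{\ell+1}$ times an even analytic function, and they form a two-dimensional space.

\section{General Heun mapping}

\subsection{Axial modes}

For a scalar of mass $\mu$ and curvature coupling $\xi$, with radial function $\phi/s$, the Klein-Gordon equation reads
\begin{equation}
\bigl[N\cM+(1-6\xi)AN+(\mu^2+12\xi-2)N^2-\omega^2\bigr]\phi=0 .
\end{equation}
Equation \eqref{ax} is the case $\xi=1/3$, $\mu^2=-2$. The solution of Ref.~\cite{DG} therefore applies. With $x=(1-c)/2$, $a=(1-A)/2$ and $\sigma=-\omega/\epsilon$, it is
\begin{gather}
\phi_+=s^{\ell+1}(N/N_0)^{\sigma}\HeunG\bigl(a,q;\alpha,\alpha+1,\ell+\tfrac32,\ell+\tfrac32;x\bigr),\label{heun}\\
\alpha=\sigma+\ell+1,\qquad q=a\alpha(\alpha+1)+\bigl(\tfrac12-a\bigr)\bigl[(2\sigma+1)\alpha+1\bigr].
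\end{gather}
Replacing $\ell$ by $-\ell-1$ gives a second solution $\phi_-\sim\chi^{-\ell}$. Both have definite parity in $\chi$ and are entire in $\omega^2$. Their Wronskian is $N(\phi_-\phi_+'-\phi_+\phi_-')=(2\ell+1)N_0$.

\subsection{Polar modes}

For $j=\ell-2$ and $j=\ell$, define
\begin{equation}\label{phij}
\phi_j=\frac{1}{(2\ell+1)N_0}\left[\phi_-\int_0^\chi\frac{\phi_+u^j}{N}d\chi-\phi_+\int_0^\chi\frac{\phi_-u^j}{N}d\chi\right].
\end{equation}
For $j=\ell-2$ the last integrand is even with a double pole, and the integral means its odd primitive. Define also
\begin{equation}\label{J}
(\cJ\phi)(\chi)=\int_0^\chi P_\ell\!\left(\frac{u}{2\tilde u}+\frac{\tilde u}{2u}\right)\phi(\tilde\chi)\,d\tilde\chi ,
\end{equation}
where $P_\ell$ is the Legendre polynomial and a tilde denotes evaluation at $\tilde\chi$.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $\ell\ge2$, $0<\kappa<8/9$ and complex $\omega\ne0$, the regular polar perturbations are spanned by}
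\begin{equation}\label{sol}
\psi_{\ell-2}=\cJ\phi_{\ell-2},\qquad \psi_\ell=\cJ\phi_\ell .
\end{equation}
\emph{If $\omega^2/\epsilon^2\notin\{1,4,\dots,\ell^2\}$, the two remaining solutions of Eq.~\eqref{pol} are a rational function of $u$, and $\cJ\phi_+$ plus a rational function of $u$. Both rational functions follow from the finite recurrence \eqref{rec}.}
\medskip

To prove this, introduce
\begin{equation}
\cD=\Bigl(\partial-\frac{\ell c}{s}\Bigr)\cdots\Bigl(\partial-\frac{2c}{s}\Bigr)\Bigl(\partial-\frac cs\Bigr),\qquad \cL=N\partial-\ell s .
\end{equation}
In terms of $\partial_c=-s^{-1}\partial$,
\begin{equation}\label{Dc}
\cD=(-1)^\ell s^{\ell+1}\partial_c^{\ell}s^{-1},\qquad \cD\partial=(-s)^{\ell+1}\partial_c^{\ell+1},\qquad \cL=-s(N\partial_c+\ell).
\end{equation}
Let $\Pi_k$ denote the polynomials in $c$ of degree at most $k$. Then $\ker\cD=s\Pi_{\ell-1}$ consists of odd functions of $\chi$, and $\ker\cD\partial=\Pi_\ell$. We need three identities:
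\begin{equation}\label{inter}
\Lambda\cD=-\cD\partial^2,\qquad N\cD\partial=\cD\cL,\qquad \cM\cD=-\cD\partial\cL .
\end{equation}
The first is the classical Darboux-Crum relation \cite{Crum}: the factor $\partial-kc/s$ raises the potential $k(k-1)/s^2$ to $k(k+1)/s^2$. The second follows from $\partial_c^\ell(N\partial_c+\ell)=N\partial_c^{\ell+1}$. For the third, the Leibniz rule gives
\[
\partial_c^\ell\bigl[-s^2\partial_c+(1-\ell)c\bigr]=\bigl[-s^2\partial_c+(\ell+1)c\bigr]\partial_c^\ell ,
\]
which says that $\cD(s\partial-\ell c)=s\partial\cD$. Since $\partial\cL=\cL\partial+s\partial-\ell c$, we obtain $\cD\partial\cL=N\cD\partial^2+s\partial\cD=-\cM\cD$.

Equation \eqref{inter} gives $(N\Lambda-A)\cD=-\cD(\cL\partial+A)$. Applying it once more, we find that one third-order operator governs both parities:
\begin{equation}\label{key}
\cP\,\cD=\cD\partial\,\cT,\qquad \cH\,\cD\partial=-\cD\,\cT,\qquad \cT\equiv\cL(\cL\partial+A)+\omega^2\partial .
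\end{equation}
The operator $\cT$ reverses parity in $\chi$.

Next we pass from $\cD\partial g$ to $\cD g$. For $\phi=O(\chi^\ell)$, Eq.~\eqref{Dc} shows that
\begin{equation}\label{g}
g(\chi)=\frac1{\ell!}\int_0^\chi(\tilde c-c)^\ell\,\frac{\phi(\tilde\chi)}{\tilde s^{\ell}}\,d\tilde\chi
\end{equation}
satisfies $\cD\partial g=\phi$. Lagrange's expansion theorem gives
\begin{equation}
\sum_{k\ge0}\frac{\tau^k}{k!}\,\partial_c^k\frac{(\tilde c-c)^k}{s}=\bigl[s^2+2\tau(1-c\tilde c)+\tau^2\tilde s^2\bigr]^{-1/2}.
\end{equation}
The right side generates the Legendre polynomials, so
\begin{equation}\label{leg}
\cD(\tilde c-c)^\ell=\ell!\,\tilde s^\ell P_\ell\Bigl(\frac{1-c\tilde c}{s\tilde s}\Bigr),\qquad \frac{1-c\tilde c}{s\tilde s}=\frac u{2\tilde u}+\frac{\tilde u}{2u}.
\end{equation}
The kernel in Eq.~\eqref{g} vanishes to order $\ell$ at $\tilde\chi=\chi$. We may therefore apply $\cD$ under the integral, and $\cD g=\cJ\phi$. Moreover, the polynomial in Eq.~\eqref{leg} is a sum of the powers $(u/\tilde u)^{\ell-2k}$, $0\le k\le\ell$, with positive coefficients. As $\tilde u$ is arbitrary, each $u^{\ell-2k}$ lies in $\cD\Pi_\ell$.

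Now take $\phi=\phi_j$. By variation of parameters, $\cH\phi_j=u^j$, and $u^j=\cD v$ for some $v\in\Pi_\ell$. The function $\phi_j$ is $\chi^{j+2}$ times an even analytic function, which is nonzero at the center because $\cH\phi_j$ has order exactly $j$. Hence $g$ is odd and analytic. The second relation in Eq.~\eqref{key} gives $\cD(\cT g+v)=0$. But $\cT g+v$ is even and $\ker\cD$ is odd, so $\cT g=-v$. The first relation then gives
\begin{equation}
\cP\,\cJ\phi_j=\cD\partial\,\cT g=-\cD\partial v=0 .
\end{equation}
The kernel of $\cJ$ is positive, so $\psi_j$ has order exactly $\chi^{j+3}$. The two functions \eqref{sol} are thus regular and independent.

For the remaining solutions, put $k'=k-\ell$ and use $s^2=-\epsilon^2+2AN-N^2$ to find
\begin{equation}\label{rec}
s^{-1}\cT N^k=k\bigl[\omega^2-(k'-1)^2\epsilon^2\bigr]N^{k-1}+Ak'\bigl[k(2k'-1)+1\bigr]N^k-kk'(k'+1)N^{k+1}.
\end{equation}
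So $\cT$ maps $\Pi_\ell$ into $s\Pi_{\ell-1}$. Under the stated condition on $\omega$, the first coefficient is nonzero for $1\le k\le\ell$. The map is then onto, with a one-dimensional kernel spanned by some $g_0$. For $\phi=\phi_+$, the function $g$ of Eq.~\eqref{g} is even, and $\cT g\in\ker\cD$ by Eq.~\eqref{key}. Hence $\cT(g+g_1)=0$ for some $g_1\in\Pi_\ell$. It follows that $\cD g_0$ and $\cJ\phi_++\cD g_1$ solve Eq.~\eqref{pol}. They are independent because $\cD$ is injective on even functions, and their parity is opposite to that of the regular solutions. This completes the proof.

\section{The 3-sphere geometry}\label{sphere}

The relation between the two parities is simplest if we continue the interior to the whole sphere, $0\le\chi\le\pi$, where $N$ stays positive. We will use this auxiliary problem in Sec.~\ref{strong}.

The functions regular at both poles are $s^{\ell+1}$ times an analytic function of $c\in[-1,1]$. By Eq.~\eqref{Dc}, they are the images under $\cD$ of the odd analytic periodic functions. Equivalently, they are the series in $p_k=\cD\sin k\chi$, $k>\ell$, with exponentially decaying coefficients. Since $\Lambda p_k=k^2p_k$, the rule $\Lambda^{1/2}p_k=kp_k$ defines a bijection of this space.

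Apply the second identity of Eq.~\eqref{inter} to $\cos k\chi$ and the third to $\sin k\chi$. With $p_\ell=0$, the results are
\begin{align}
kNp_k&=kAp_k-\tfrac12\bigl[(k-\ell)p_{k+1}+(k+\ell)p_{k-1}\bigr],\\
\cM p_k&=k^2Ap_k-\tfrac12\bigl[(k-\ell)(k+1)p_{k+1}+(k+\ell)(k-1)p_{k-1}\bigr].
\end{align}
Thus $\cM=\Lambda^{1/2}N\Lambda^{1/2}$, and therefore
\begin{equation}\label{iso}
\cP=\Lambda^{1/2}\,\cH\,\Lambda^{1/2}.
\end{equation}
On the closed sphere, the two parities are exactly isospectral.

We also need multiplicities. For each parity, form the determinant of the solutions regular at $\chi=0$ and those regular at $\chi=\pi$. Its zeros in $\omega^2$ are the eigenvalues. The axial problem is of Sturm-Liouville type, so its eigenvalues are real, with one real eigenfunction $\phi$ each. By Eq.~\eqref{iso}, the polar eigenspaces are also one-dimensional.

At a multiple zero of the polar determinant, solutions from the two poles could then be matched to second order in $\omega^2$. Differentiating would give a regular $\psi_1$ with $\cP\psi_1=\Lambda\psi$, and hence a regular $\phi_1$ with $\cH\phi_1=\phi$. This is impossible, since multiplying by $\phi/N$ and integrating gives $\int\phi^2d\chi/N=0$. The same argument applies to the axial determinant. The two determinants therefore have the same zeros, all simple.

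\section{Matching to the exterior}

Take $\operatorname{Re}\omega>0$. Let $X$ and $Z$ be the outgoing solutions of the Regge-Wheeler and Zerilli equations at frequency $\omega_\infty$, and let a subscript $*$ denote the derivative along the tortoise coordinate. The function $X$ is of confluent Heun type \cite{Fiz}, and $Z$ follows from it by Chandrasekhar's transformation \cite{Chandra},
\begin{equation}
Z=\Bigl[b\lambda+\frac{72M^2(r-2M)}{r^2(br+6M)}\Bigr]X+12MX_* .
\end{equation}

We use the standard junction conditions. In the axial case, the master function and its derivative are continuous \cite{CF}. In the polar case, the Lagrangian pressure perturbation vanishes, and the Regge-Wheeler-gauge functions $K$ and $H_1$ are continuous \cite{LD}. To state the result, define
\begin{equation}\label{FG}
F[f]=\lambda f+2csf',\qquad G[f]=(2c^2-s^2)f+2csf',\qquad \upsilon=\lambda-\frac{6\kappa(1-\kappa)}{b+3\kappa}.
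\end{equation}
Appendix~\ref{appB} shows that the two polar conditions are the vanishing, at the surface, of
\begin{align}
\mathsf S[\psi]&=\lambda G[\psi]-\omega^2F[\psi]+2cF[e],\label{S}\\
\mathsf E[\psi]&=F[e]\,Z-(\upsilon Z+2sZ_*)\Bigl(e-\frac{3c\,G[\psi]}{b+3\kappa}\Bigr),\label{E}
\end{align}
where $e=(N\Lambda-A)\psi$. Together with Theorem 1, this gives the spectrum.

\medskip\noindent\textbf{Theorem 2.} \emph{The quasinormal frequencies with $\operatorname{Re}\omega>0$ are the roots of}
\begin{equation}\label{quant}
\text{axial:}\quad c\,\phi_+'X-\phi_+X_*=0,\qquad\qquad
\text{polar:}\quad \mathsf S[\psi_{\ell-2}]\,\mathsf E[\psi_\ell]-\mathsf S[\psi_\ell]\,\mathsf E[\psi_{\ell-2}]=0,
\end{equation}
\emph{with all functions evaluated at the stellar surface.}

\section{Weak gravity regime}

As a check, let $\kappa\to0$ at fixed $\omega$. Then $c\to1$, $\upsilon\to\lambda$ and $sZ_*/Z\to-\ell$. To leading order, $\psi$ and $e$ are independent multiples of $\chi^{\ell+1}$. On such functions $F$ is multiplication by $(\ell+1)(\ell+2)$, and $G$ by $2(\ell+2)$. The conditions $\mathsf S=\mathsf E=0$ become
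\begin{equation}
(2\ell-\omega^2)\psi+2e=0,\qquad (2\ell+1)e+3\ell\psi=0 .
\end{equation}
Hence $\omega^2=4\ell(\ell-1)/(2\ell+1)$. Since $M/R_\star^3=1/2$ in our units, this is Kelvin's frequency,
\begin{equation}
\omega_\infty^2=\frac{2\ell(\ell-1)}{2\ell+1}\frac{M}{R_\star^3}.
\end{equation}

\section{Strong gravity regime}\label{strong}

The Buchdahl limit is $\epsilon\to0$. As for the scalar monopole \cite{FGG,Mehta}, the lowest frequencies are of order $\epsilon$. We set $\omega=\epsilon\varpi$ and define
\begin{equation}
\nu=\sqrt{(\ell+\tfrac12)^2-2},\qquad \varpi_n=n+\tfrac12\bigl(\ell+\tfrac32+\nu\bigr),\quad n=0,1,2,\dots
\end{equation}
Note that $\ell-\frac12<\nu<\ell+\frac12$.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix $\ell\ge2$ and a bounded open set whose closure lies in $\operatorname{Re}\varpi>0$ and whose boundary avoids the $\varpi_n$. For small $\epsilon$, this set contains exactly one polar and one axial quasinormal mode for each $\varpi_n$ in it, and no others. Both have}
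\begin{equation}\label{tower}
\omega_\infty R_\star=\tfrac12\sqrt{\kappa(8-9\kappa)}\,\bigl[\varpi_n+o(1)\bigr],
\end{equation}
\emph{and their frequencies differ by $O(\epsilon^{\ell+1/2+\nu})$.}
\medskip

For the quadrupole, $\varpi_n=n+(7+\sqrt{17})/4$ and the splitting is $O(\epsilon^{(5+\sqrt{17})/2})$. The polar spectrum has no additional fluid mode in this range. This agrees with the numerical finding that the $f$-mode joins the trapped sequence through avoided crossings \cite{AKK}.

For the proof, we show that the star and the closed sphere have the same limiting determinant, up to a nonzero constant, and then use Eq.~\eqref{iso}.

\subsection{Separation of scales}

Write Eq.~\eqref{pair} as a first-order system for $(\psi,\chi\psi',e,\chi e')$ in the variable $\ln\chi$. For $\epsilon\le\chi\le\chi_\star$ and bounded $\varpi$, its coefficients differ by $O(\chi^2+\epsilon^2/\chi^2)$ from those of
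\begin{equation}
\chi^2\psi''=b\psi-2e,\qquad (\chi^2e')'=\lambda e .
\end{equation}
The exponents of this system are $\frac12+\nu>\ell>\frac12-\nu>-\ell-1$.

Let $w$ be the exterior product of the two regular solutions, normalized by $(\psi,e)\simeq(\chi/\epsilon)^{\ell+1}(1,0)$ and $(\chi/\epsilon)^{\ell+1}(0,1)$ at the center. It obeys a linear system whose two largest exponents are $\rho_1=\ell+\frac12+\nu$ and $\rho_2=1$. In the axial case, let $w=(\phi,\chi\phi')$ with $\phi\simeq(\chi/\epsilon)^{\ell+1}$. Then $\rho_{1,2}=-\frac12\pm\nu$.

The equations have an inner limit at fixed $z=\chi/\epsilon$, in which $N/\epsilon^2\to(1+z^2)/2$. The regular Frobenius series converge to those of the inner limit. At fixed $\chi$ there is an outer limit, in which $A=1$ and $\omega=0$. The lemma of App.~\ref{appC} gives, locally uniformly in $\varpi$,
\begin{equation}\label{lim}
\epsilon^{\rho_1}w(\chi_\star)\to\Delta(\varpi)\,w_{\rm out}(\chi_\star).
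\end{equation}
Here $w_{\rm out}\sim\chi^{\rho_1}$ solves the outer equation. The entire function $\Delta$ is the coefficient of $z^{\rho_1}$ in the inner solution as $z\to\infty$.

Each of our four determinants (polar or axial, star or closed sphere) has the form $\eta\cdot w(\chi_\star)$, where the covector $\eta$ encodes the boundary conditions. As $\epsilon\to0$, each $\eta$ has a limit independent of $\varpi$. For the star, we divide by $X$ or $Z$ and use that $X_*/X$ and $Z_*/Z$ tend to their values for the decaying static solutions (App.~\ref{appC}). These values are negative because both exterior potentials are positive.

\subsection{Static modes}

We now check that $\eta\cdot w_{\rm out}\ne0$ in all four cases.

The outer axial equation is $(N\phi')'=[\lambda/(1+c)-1]\phi$. The bracket is positive, so the solution $\phi\sim\chi^{\nu-1/2}$ is positive and increasing. It cannot vanish at $\pi$, and it cannot match a negative $X_*/X$.

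The polar $w_{\rm out}$ represents the plane spanned by two solutions. One has $e=u^\ell$, which solves $\cM e=0$ when $A=1$. The other has $e=0$ and $\psi=\hat\psi\sim\chi^{1/2+\nu}$, where
\begin{equation}
s^2\hat\psi''=(\lambda-1-c)\hat\psi .
\end{equation}
Since $u^\ell$ diverges at $\pi$ and $\hat\psi$ is convex and increasing, no nonzero element of the plane is regular at $\pi$.

For the star, the limiting surface has $c=1/3$ and $\kappa=8/9$. The ratio $y=s\hat\psi'/\hat\psi$ obeys $sy'=cy-y^2+\lambda-1-c$. It starts at $\frac12+\nu>1$ and cannot fall to 1, where $sy'=b>0$. Therefore
\[
\mathsf S[\hat\psi]=\tfrac23\lambda(y-1)\hat\psi>0 .
\]
An element of the plane with $\mathsf S=0$ may thus be normalized to have $e=u^\ell$. It has $F[e]=(\lambda+\frac23\ell)e$ and $G[\psi]=-2cF[e]/\lambda$. The last factor in Eq.~\eqref{E} is then positive, and $\upsilon+2sZ_*/Z<\lambda$. Hence
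\begin{equation}
\frac{\mathsf E}{Z}>F[e]-\lambda e-\frac{2F[e]}{3\lambda+2}=\frac{2\lambda(\ell-1)}{3\lambda+2}\,e>0 .
\end{equation}
No nonzero element of the plane satisfies both conditions, as required.

\subsection{Dynamic modes}

We have shown that each determinant, multiplied by $\epsilon^{\rho_1}$, converges to a nonzero multiple of $\Delta_{\rm ax}$ or $\Delta_{\rm pol}$. With $z=\tan\vartheta$, the inner axial equation takes the P\"oschl-Teller form
\begin{equation}
-\frac{d^2\phi}{d\vartheta^2}+\Bigl(\frac{\lambda}{\sin^2\vartheta}+\frac{b}{\cos^2\vartheta}\Bigr)\phi=4\varpi^2\phi .
\end{equation}
Its regular solution is
\[
\sin^{\ell+1}\!\vartheta\,\cos^{\nu+1/2}\!\vartheta\;{}_2F_1\bigl(\varpi_0+\varpi,\varpi_0-\varpi;\ell+\tfrac32;\sin^2\vartheta\bigr).
\]
Gauss's connection formula gives $\Delta_{\rm ax}\propto1/[\Gamma(\varpi_0+\varpi)\Gamma(\varpi_0-\varpi)]$, which has simple zeros at $\pm\varpi_n$.

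The function $\Delta_{\rm pol}$ does not vanish identically. At $\varpi=0$ the inner system is triangular. One regular solution has $e=0$ and a convex, increasing $\psi$, which must grow as $z^{1/2+\nu}$. The other has an increasing $e$, which must grow as $z^\ell$. Hence $\Delta_{\rm pol}(0)\neq0$.

By Sec.~\ref{sphere}, the two closed-sphere determinants have the same simple zeros for each $\epsilon>0$. Hurwitz's theorem then shows that $\Delta_{\rm pol}$ has the same zeros as $\Delta_{\rm ax}$, with the same multiplicities. Applying Hurwitz's theorem to the determinants of the star gives the mode count and Eq.~\eqref{tower}.

Finally, let $\varpi_n^{\rm c}(\epsilon)\to\varpi_n$ be the common eigenvalue of the closed sphere. There the closed-sphere covector annihilates $w$, so part (ii) of the lemma gives $\epsilon^{\rho_1}w(\chi_\star)=O(\epsilon^{\rho_1-\rho_2})$. The normalized determinant of the star is equally small at $\varpi_n^{\rm c}$. It converges to a function with a simple zero at $\varpi_n$, so its own zero lies within $O(\epsilon^{\rho_1-\rho_2})$ of $\varpi_n^{\rm c}$. The exponent is $\ell-\frac12+\nu$ for polar modes, and the larger number $2\nu$ for axial modes. Multiplying by $\epsilon$ gives the bound on the splitting and completes the proof.

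\section{Conclusions}

The Heun function that solves the probe scalar equation in the Schwarzschild star also solves the linearized Einstein-Euler equations for $\ell\geq2$. It gives the axial modes directly, and the polar modes through Eqs.~\eqref{phij} and \eqref{J}. With the matching conditions \eqref{quant}, the nonradial spectrum at any compactness is the set of roots of two explicit functions. In the Buchdahl limit the two parities share one tower, because they are exactly isospectral on the closed 3-sphere.

The solution relies on incompressibility, and the quantization condition remains transcendental. Theorem 3 holds at fixed multipole and overtone number. We do not claim that its bound on the splitting is optimal, and it does not determine the ratio of the two damping rates. Computing that ratio, and treating compressibility as a perturbation of Eq.~\eqref{sol}, are natural next steps.

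\appendix

\section{The master equation}\label{appA}

\emph{Gauge.} Let $U$ be the fluid velocity one-form. For constant $\rho$, Euler's equation says that the two-form $d[(\rho+p)U]$ has zero contraction with $U$. In the background $8\pi(\rho+p)U=-2A\,dt$, so this two-form vanishes. Its perturbation is closed and annihilates $\partial_t$. It is therefore independent of time, and vanishes for $\omega\neq0$.

We may thus choose $t$ so that $8\pi(\rho+p)U=-2A\,dt$ also holds at first order, and choose comoving spatial coordinates. The shift then vanishes, and the full lapse $\hat N$ obeys $8\pi(\rho+p)\hat N=2A$. This is Eq.~\eqref{gauge}.

The shear and expansion of the fluid are given by the extrinsic curvature $-i\omega\zeta$. The continuity equation makes $\zeta$ traceless, and the momentum constraint makes it transverse. Let hats denote full spatial quantities, and put $E_{ij}=\hat R_{ij}-2\hat\gamma_{ij}$. The remaining Einstein equations are $E^i{}_i=0$ and
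\begin{equation}\label{evol}
-\omega^2\zeta_{ij}=W_{ij}\equiv\hat D_i\hat D_j\hat N-\hat NE_{ij}+(\hat N-A)\hat\gamma_{ij}.
\end{equation}
Both $E$ and $W$ vanish in the background, where $D_iD_jN=c\gamma_{ij}$.

\emph{The operators $C$ and $L$.} Write $N_i=D_iN$ and $(\nabla N\times T)_{ij}=\varepsilon_i{}^{kl}N_kT_{lj}$. Extend the formula \eqref{CL} for $C$ to all symmetric tensors. On the 3-sphere, $CT$ is traceless and divergence-free on its first index, and it is symmetric when $T$ is TT. Now $LT$ is the sum of $C(NT)$ and the transpose of $\nabla N\times T$. For TT tensors, the latter is also traceless and divergence-free on its first index. So $C$ and $L$ preserve TT tensors. Commuting derivatives gives $C^2=3-D^2$ on these tensors.

\emph{Constraint.} For the traceless metric perturbation $h=2N\zeta$,
\begin{align}
E_{ij}&=-\tfrac12D^2h_{ij}+D_{(i}D^kh_{j)k}+h_{ij}\notag\\
&=N(2-D^2)\zeta_{ij}-c\,\zeta_{ij}+2N^k\bigl(D_{(i}\zeta_{j)k}-D_k\zeta_{ij}\bigr).
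\end{align}
Since $(\nabla N\times C\zeta)_{ij}=N^k(D_i\zeta_{kj}-D_k\zeta_{ij})$ and $N+c=A$, this is
\begin{equation}\label{Eweyl}
E=(LC-A)\zeta .
\end{equation}
In particular, $E^i{}_i=0$ holds identically.

\emph{Evolution.} The Schouten tensor of $\hat\gamma$ is $E+\hat\gamma/2$. In three dimensions, the Ricci identity therefore gives
\[
\hat\varepsilon_i{}^{kl}\hat D_k\bigl[\hat D_l\hat D_j\hat N+(\hat N-A)\hat\gamma_{lj}\bigr]=\varepsilon_{ijl}E^{lm}N_m-(\nabla N\times E)_{ij}
\]
to first order. Because $E$ is traceless, the right side is minus the transpose of $\nabla N\times E$. Hence $CW=-LE$, whatever $\delta N$ is. The curl of Eq.~\eqref{evol} is then $\omega^2C\zeta=LE$, which is Eq.~\eqref{master}. This equation and Eq.~\eqref{Eweyl} are the Maxwell-like Bianchi equations for the Weyl tensor \cite{MB}, specialized to this star.

Conversely, suppose Eq.~\eqref{master} holds, and let $Q=-\omega^2\zeta-W|_{\delta N=0}$. Then $CQ=0$. This is the integrability condition of
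\[
D_iD_j\delta N+\gamma_{ij}\delta N=Q_{ij},
\]
which is Eq.~\eqref{evol}. So $\delta N$ exists on the ball. It is unique because the homogeneous solutions have $\ell\le1$. All the Einstein equations then hold, and Euler's equation follows from them.

\emph{Harmonics.} Let $\Omega_{IJ}$ and $\nabla_I$ refer to the unit 2-sphere. Put $S_I=\varepsilon_I{}^J\nabla_JY$ and $Y_{IJ}=(\nabla_I\nabla_J+\frac\lambda2\Omega_{IJ})Y$. Solving the TT conditions gives the polar and axial tensors
\begin{gather}
T[\psi]_{\chi\chi}=\frac{\lambda\psi}{s^3}Y,\qquad T[\psi]_{\chi I}=\frac{\psi'}{s}\nabla_IY,\qquad T[\psi]_{IJ}=-\frac{\lambda\psi}{2s}Y\Omega_{IJ}+d[\psi]Y_{IJ},\\
\bar T[\phi]_{\chi\chi}=0,\qquad \bar T[\phi]_{\chi I}=\frac\phi sS_I,\qquad \bar T[\phi]_{IJ}=\frac{2(s\phi)'}{b}\nabla_{(I}S_{J)},
\end{gather}
where, with $F$ as in Eq.~\eqref{FG},
\begin{equation}\label{d}
b\,d[\psi]=2(s\psi')'-\lambda\psi/s=F[\psi]/s-2s\Lambda\psi .
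\end{equation}
The operators $C$ and $L$ exchange the two parities, so one component identifies each image. We find
\begin{gather*}
(C\bar T[\phi])_{\chi\chi}=\lambda\phi Y/s^3,\qquad (\nabla N\times\bar T[\phi])_{\chi\chi}=0,\\
(CT[\psi])_{I\chi}=(\Lambda\psi)S_I/s,\qquad 2(\nabla N\times T[\psi])_{(I\chi)}=-\psi'S_I .
\end{gather*}
Therefore
\begin{equation}
C\bar T[\phi]=T[\phi],\quad L\bar T[\phi]=T[N\phi],\quad CT[\psi]=\bar T[\Lambda\psi],\quad LT[\psi]=\bar T[\cM\psi].
\end{equation}
These relations turn Eq.~\eqref{master} into Eqs.~\eqref{ax} and \eqref{pol}. In the polar case they also give $E=T[e]$.

\section{The polar metric at the surface}\label{appB}

Put $m=\Lambda\psi$ and $d=d[\psi]$, and suppress the factor $Y$ in scalars. Equations \eqref{pair} and \eqref{d} give
\begin{equation}\label{aux}
Nm'=e'-sm+A\psi',\qquad N\Lambda e=\omega^2m+se',\qquad s\Bigl(\frac ds\Bigr)'=\frac{\psi'}s-\frac{2(sm)'}{b}.
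\end{equation}
To reach the Regge-Wheeler gauge, subtract from Eq.~\eqref{gauge} the Lie derivative of the metric along the vector with $V_I=Nd\,\nabla_IY$, $V_t=i\omega Nd$ and
\begin{equation}
V_\chi=\frac{2N\psi'}s-s^2\Bigl(\frac{Nd}{s^2}\Bigr)'=\frac{N\psi'}{s}+\frac{2N(sm)'}{b}-\frac{s^2-Nc}{s}\,d .
\end{equation}
With $h_{IJ}=s^2K\Omega_{IJ}$, Eqs.~\eqref{d} and \eqref{aux} yield
\begin{align}
K&=\frac{\lambda N(d-\psi/s)-2scV_\chi}{s^2}=-\frac{2F[e]}{bs},\label{K}\\
h_{t\chi}&=i\omega\bigl[V_\chi-N^2(d/N)'\bigr]=\frac{4i\omega N(sm)'}{b}.\label{H1}
\end{align}

The $Y_{IJ}$ component of Eq.~\eqref{evol} is
\[
-\omega^2d=\delta N-2N\psi'+s(Nd)'-2Ncd-Nd[e],
\]
that is, $\delta N=sV_\chi+Nd[e]-\omega^2d$. On inserting Eqs.~\eqref{d} and \eqref{aux}, all terms in $m$ cancel:
\begin{equation}
bs\,\delta N=(Nc-s^2-\omega^2)F[\psi]+NF[e]+(bN+2As^2)s\psi' .
\end{equation}
At the surface, where $N=2c$ and $A=3c$, the right side equals $\mathsf S[\psi]$. The gauge \eqref{gauge} is comoving, so $\mathsf S=0$ says that the Lagrangian pressure perturbation vanishes.

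Outside the star, let $H_1$ be the time-radial component in Schwarzschild coordinates. The Zerilli function $\mathcal Z$ of a vacuum perturbation satisfies \cite{Zer,LD}
\begin{equation}
\mathcal Z=\frac{2}{br+6M}\Bigl[r^2K-(r-2M)\frac{H_1}{-i\omega_\infty}\Bigr],\qquad
K=\mathcal Z_*+\frac{b\lambda r^2+6bMr+24M^2}{2r^2(br+6M)}\,\mathcal Z .
\end{equation}
At the surface, $r=s$, $M=s^3/2$ and $H_1=h_{t\chi}/2c$. There we also have $4c^2(sm)'=G[e]+3cG[\psi]$ and $F[e]-G[e]=(b+3\kappa)e$. Equations \eqref{K} and \eqref{H1} then give
\begin{equation}
\mathcal Z=-\frac4b\Bigl(e-\frac{3c\,G[\psi]}{b+3\kappa}\Bigr),\qquad 2s\mathcal Z_*+\upsilon\mathcal Z=-\frac4bF[e].
\end{equation}
The pair $(\mathcal Z,\mathcal Z_*)$ is proportional to the outgoing pair $(Z,Z_*)$ exactly when $\mathsf E=0$.

\section{A two-scale lemma}\label{appC}

The following is a version of Levinson's asymptotic theorem \cite{Lev} with a small parameter.

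\medskip\noindent\textbf{Lemma.} \emph{Let $\chi w'=(B+\mathcal R)w$ on $\epsilon\le\chi\le\chi_\star$, with $|\mathcal R|=O(\chi+\epsilon/\chi)$. Let $B$ be constant and diagonalizable with real eigenvalues. Suppose the largest, $\rho_1$, is simple with eigenvector $w_1$, and let $\rho_2$ be the next. As $\epsilon\to0$, suppose that $w(\epsilon)$ converges, and that $\mathcal R$ converges both at fixed $z=\chi/\epsilon$ and at fixed $\chi$. Let $w_{\rm in}$ solve the inner limit with the limiting data, and define $\Delta$ by $z^{-\rho_1}w_{\rm in}\to\Delta w_1$ as $z\to\infty$. Let $w_{\rm out}$ solve the outer limit with $\chi^{-\rho_1}w_{\rm out}\to w_1$ as $\chi\to0$. Then:}

\emph{(i) $\epsilon^{\rho_1}w(\chi_\star)\to\Delta\,w_{\rm out}(\chi_\star)$.}

\emph{(ii) If $\eta_\epsilon\cdot w(\chi_\star)=0$ for covectors $\eta_\epsilon\to\eta$ with $\eta\cdot w_{\rm out}(\chi_\star)\ne0$, then $\epsilon^{\rho_1}w(\chi_\star)=O(\epsilon^{\rho_1-\rho_2})$.}
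\medskip

To prove it, set $\hat w=(\epsilon/\chi)^{\rho_1}w$, which replaces $B$ by $B-\rho_1$. The matrix $\exp[(B-\rho_1)\tau]$ is bounded for $\tau\ge0$, and tends to the spectral projection onto $w_1$ as $\tau\to\infty$. Since $\int|\mathcal R|\,d\chi/\chi$ is uniformly bounded, Gronwall's inequality bounds all forward propagators uniformly.

On $I_T=[T\epsilon,1/T]$ this integral is $O(1/T)$. The propagator across any part of $I_T$ therefore differs from the unperturbed one by $O(1/T)$. The same estimate for the limiting equations shows that $\Delta$ and $w_{\rm out}$ exist. The two remaining intervals have bounded length in $\ln\chi$, and their propagators converge to the inner and outer ones. Letting $\epsilon\to0$ and then $T\to\infty$ proves (i).

For (ii), transport $\eta_\epsilon$ inward with the adjoint equation, so that $\eta_\epsilon\cdot\hat w=0$ everywhere. The transported covector is bounded. By the estimates above, on $I_T$ the number $\eta_\epsilon\cdot w_1$ is arbitrarily close to $\eta\cdot w_{\rm out}(\chi_\star)$, up to the fixed factor $\chi_\star^{-\rho_1}$, once $T$ is large and $\epsilon$ is small. Fix such a $T$. On $I_T$, the $w_1$ component of $\hat w$ is then bounded by a constant times the complementary component $\hat w_\perp$. Hence
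\[
\chi\hat w_\perp'=(B-\rho_1)\hat w_\perp+O(|\mathcal R||\hat w_\perp|).
\]
Gronwall's inequality gives $\hat w(1/T)=O(\epsilon^{\rho_1-\rho_2})$, which proves (ii).

All the bounds are uniform for $\varpi$ in compact sets. By Vitali's theorem, the convergence in Eq.~\eqref{lim} is then locally uniform.

The lemma also applies to the two exterior equations, with $\chi=1/r$ and exponents $\ell$ and $-\ell-1$. In the variable $\omega_\infty r$, the outgoing solution normalized at infinity depends continuously on $M\omega_\infty$ \cite{Olver}. Its inner limit is the flat-space outgoing Riccati-Hankel function, for which $\Delta\neq0$. By (i), its logarithmic derivative at the surface tends to that of the static solution decaying as $r^{-\ell}$.

\begin{thebibliography}{99}
\bibitem{Schw} K. Schwarzschild, Sitzungsber. Preuss. Akad. Wiss. 424 (1916).
\bibitem{TC} K. S. Thorne and A. Campolattaro, Astrophys. J. \textbf{149}, 591 (1967).
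\bibitem{CF} S. Chandrasekhar and V. Ferrari, Proc. R. Soc. A \textbf{434}, 449 (1991).
\bibitem{LD} L. Lindblom and S. L. Detweiler, Astrophys. J. Suppl. \textbf{53}, 73 (1983); S. Detweiler and L. Lindblom, Astrophys. J. \textbf{292}, 12 (1985).
\bibitem{IP} J. R. Ipser and R. H. Price, Phys. Rev. D \textbf{43}, 1768 (1991).
\bibitem{KAK} Y. Kojima, N. Andersson and K. D. Kokkotas, arXiv:gr-qc/9503012.
\bibitem{AKK} N. Andersson, Y. Kojima and K. D. Kokkotas, arXiv:gr-qc/9512048.
\bibitem{Abr} M. A. Abramowicz, N. Andersson, M. Bruni, P. Ghosh and S. Sonego, Class. Quantum Grav. \textbf{14}, L189 (1997).
\bibitem{VK} S. H. V\"olkel and K. D. Kokkotas, arXiv:1703.08156; R. A. Konoplya, Z. Stuchl\'ik and A. Zhidenko, arXiv:2609.10880.
\bibitem{Buch} H. A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{Pet} D. Petroff, arXiv:gr-qc/0701081.
\bibitem{HB} M. W. Horbatsch and C. P. Burgess, JCAP \textbf{08}, 027 (2011).
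\bibitem{DG} R. A. Dulinayan and K. T. Grosvenor, arXiv:2606.19433.
\bibitem{FGG} V. V. Flambaum, G. H. Gossel and G. F. Gribakin, Phys. Rev. D \textbf{85}, 084027 (2012).
\bibitem{Mehta} M. Mehta, arXiv:2612.25150.
\bibitem{Crum} M. M. Crum, Quart. J. Math. \textbf{6}, 121 (1955).
\bibitem{Fiz} P. P. Fiziev, Class. Quantum Grav. \textbf{23}, 2447 (2006).
\bibitem{Chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford, 1983), Ch.~4.
\bibitem{MB} R. Maartens and B. A. Bassett, Class. Quantum Grav. \textbf{15}, 705 (1998).
\bibitem{Zer} F. J. Zerilli, Phys. Rev. Lett. \textbf{24}, 737 (1970).
\bibitem{Lev} N. Levinson, Duke Math. J. \textbf{15}, 111 (1948).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Ch.~7.
\end{thebibliography}

\end{document}
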